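\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rN}{\mathbb{R}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\eg}{\varepsilon}
\newcommand{\llg}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\Sg}{\Sigma}
\newcommand{\Og}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\one}{{\bf 1}}
\newcommand{\ip}[2]{\left<#1,#2\right>}

\title{On Lower Bounds for the Fourier Transform of Convex Hypersurfaces: Arbitrary Flat Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bruna, Nagel, and Wainger bounded the Fourier transform of a convex hypersurface of finite type in $\rN^d$ from above by the area of a cap. Fan and Liu recently proved a matching lower bound when at most one principal curvature vanishes at each point. In this article, we determine what happens without that restriction. The matching lower bound is false in every dimension $d\ge3$. It fails by a power of the frequency for an algebraic hypersurface which is positively curved except at one point. On the other hand, for every closed convex hypersurface of finite type, the Fourier transform reaches the size $c\,|\xi|^{-(d-1)/2}$ within unit distance of every large frequency $\xi$, and this exponent is optimal. Consequently, a compactly supported function is stably determined by its integrals over the translates of the hypersurface, with the same loss of derivatives as for a sphere. For hypersurfaces that are only $C^\infty$, we prove a weighted form of this lower bound, and we show that the unweighted form may fail for every power of $|\xi|$.
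\end{abstract}

\section{Introduction}\label{S:intro}
Let $\Og\subset\rN^d$, $d\geq2$, be a convex body with $C^\infty$ boundary $\Sg$, outer unit normal $\nu$, and surface measure $\sg$. We write $n=d-1$. Given $\psi\in C^\infty(\Sg)$, we consider the measure $\mu=\psi\sg$ and its Fourier transform
$$\widehat\mu(\xi)=\int_\Sg e^{-i\ip{X}{\xi}}\,\psi(X)\,d\sg(X),\quad \xi\in\rN^d.$$
Upper bounds for $\widehat\mu$ tell how much the averaging operator $f\mapsto\mu*f$ smooths. Lower bounds tell how stably it can be inverted. They are also a basic tool in geometric discrepancy theory \cite{BCT,BBM}.

\medskip

If the Gaussian curvature of $\Sg$ is positive, then $\widehat\mu(\xi)$ is asymptotically a sum of two terms of order $|\xi|^{-n/2}$ \cite{Hlawka,Herz}. More generally, $\Sg$ is of {\bf finite type} if every tangent line has a finite order of contact with it. The relevant geometric object is then the cap
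$$\mC(\xi)=\Big\{X\in\Sg:\ \ip{X}{\xi}\ge\max_{Y\in\Sg}\ip{Y}{\xi}-1\Big\}.$$
The theorem of Bruna, Nagel, and Wainger \cite{BNW} states that
\begin{equation}\label{E:BNW}
|\widehat\mu(\xi)|\le C\,\big[\sg(\mC(\xi))+\sg(\mC(-\xi))\big].
\end{equation}
The question that we address is whether \eqref{E:BNW} can be reversed and, if not, which lower bound holds in its place. The two caps interfere, so that $\widehat\sg$ has real zeros even for a sphere. One therefore either localizes $\psi$ near one of the caps, or works with
$$M_\mu(\xi)=\sup_{|\eta|\le1}|\widehat\mu(\xi+\eta)|.$$

\medskip

Along a fixed direction, the asymptotics of $\widehat\mu$ were found by Schulz \cite{Schulz}. The difficulty lies in the uniformity as the direction approaches the normal at a flat point (see the discussion in \cite{BBM}). Brandolini, Colzani, and Travaglini \cite{BCT} obtained uniform lower bounds for bodies of finite type after averaging over dilations. Recently, Fan and Liu \cite{FL} proved lower bounds which match \eqref{E:BNW} and involve no averaging. Their argument rests on an estimate for integrals with a convex phase in one variable, and it covers hypersurfaces on which at most one principal curvature vanishes at each point. To our knowledge, the question has remained open when two or more of them vanish.

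\medskip

We first show that \eqref{E:BNW} cannot be reversed in general. For every $d\ge3$, we construct an algebraic convex hypersurface, positively curved except at one point, such that $M_{\psi\sg}(\xi)\le C|\xi|^{-\gamma}\sg(\mC(\xi))$ along a curve going to infinity. Here, $\gamma>0$ and $\psi$ is an arbitrary smooth function (see Theorem~\ref{T:cap} and Discussion~3). We also prove a bound which always holds. If $\Sg$ is of finite type and $\psi$ has no zeros, then
\begin{equation}\label{E:main}
M_{\psi\sg}(\xi)\ge c\,|\xi|^{-n/2}\quad\mbox{for all large }\xi,
\end{equation}
however many principal curvatures vanish. This gives the sharp stability estimate for convolution with $\psi\sg$, and likewise with the indicator function $\one_\Og$ (see Theorem~\ref{T:finite} and Discussion~2). Without the finite type condition, a weighted form of \eqref{E:main} survives (Theorem~\ref{T:smooth}). However, \eqref{E:main} itself may then fail with any exponent in place of $n/2$ (Theorem~\ref{T:infinite}).

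\medskip

Our lower bounds do not come from asymptotic expansions. They follow from a quadratic identity for oscillatory integrals, whose right hand side only involves the topological degree of the gradient of the phase. Its proof uses Kuranishi's change of variables (see \cite{Ho71}), together with a Jacobian weight of the kind introduced by Beylkin \cite{Bey} for generalized Radon transforms. In those works, the change of variables is a diffeomorphism. Here, it is allowed to be degenerate.

\medskip

The identity and the weighted bound are proved in Section~\ref{S:smooth}. Section~\ref{S:finite} treats hypersurfaces of finite type. The two counterexamples occupy Sections~\ref{S:cap} and \ref{S:infinite}, and Section~\ref{S:Re} lists some remaining questions. The standard tools that we need are collected in the Appendix.

\section{Arbitrary smooth hypersurfaces}\label{S:smooth}
Let $U\subset\rN^n$ be open, and let $V$ be an open set whose closure is a compact subset of $U$. We fix a real function $\Phi_0\in C^\infty(U)$ with $\nabla\Phi_0\ne0$ on $\partial V$. We denote by $k=\deg(\nabla\Phi_0,V,0)$ the Brouwer degree. Nothing is assumed about the critical points of $\Phi_0$ inside $V$.

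\begin{prop}\label{P:degree}
Let $\Phi$ range over a bounded set of real functions in $C^\infty(U)$, which are sufficiently close to $\Phi_0$ in the $C^1$ norm on a fixed neighborhood of $\overline V$. Then there are functions $B_\Phi$, forming a bounded subset of $C_0^\infty(U\times U)$, such that
\begin{equation}\label{E:degree}
\lim_{\llg\to\infty}\ \Big(\frac{\llg}{2\pi}\Big)^n\iint e^{i\llg(\Phi(x)-\Phi(y))}\,B_\Phi(x,y)\,dx\,dy=k,
\end{equation}
uniformly in $\Phi$.
\end{prop}

\begin{proof}[\bf Proof of Proposition~\ref{P:degree}]
Let $\eg>0$ be such that $|\nabla\Phi_0|\ge3\eg$ on $\partial V$. If $\rho>0$ is small and $\Phi$ is close to $\Phi_0$, then
$$|\nabla\Phi(y+h)-\nabla\Phi_0(y)|\le\eg,\quad\mbox{for } y\in\overline V,\ |h|\le\rho.$$
For such $y$ and $h$, we write
$$\Phi(y+h)-\Phi(y)=\ip{h}{g(y,h)},\qquad g(y,h)=\int_0^1\nabla\Phi(y+sh)\,ds.$$
Then $|g(y,h)-\nabla\Phi_0(y)|\le\eg$. Hence $|g|\ge2\eg$ for $y\in\partial V$. By homotopy invariance, $\deg(g(\cdot,h),V,\zeta)=k$ whenever $|\zeta|\le\eg$. The integral formula for the degree gives
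\begin{equation}\label{E:cov}
\int_V G(g(y,h))\,\det\partial_yg(y,h)\,dy=k\int_{\rN^n}G(\zeta)\,d\zeta
\end{equation}
for every continuous function $G$ supported in $\{|\zeta|\le\eg\}$.

\medskip

We pick $\alpha\in C_0^\infty(\{|h|<\rho\})$ and $\beta\in C_0^\infty(\{|\zeta|<\eg\})$ with $\alpha(0)=\beta(0)=1$, and define
$$B_\Phi(y+h,y)=\one_V(y)\,\alpha(h)\,\beta(g(y,h))\,\det\partial_yg(y,h).$$
This function is smooth, because $\beta(g)$ vanishes for $y$ near $\partial V$. Its support and its derivatives are bounded uniformly in $\Phi$. Let us apply \eqref{E:cov} to $G(\zeta)=e^{i\llg\ip{h}{\zeta}}\beta(\zeta)$. The double integral in \eqref{E:degree} becomes
$$k\int\alpha(h)\,\widehat\beta(-\llg h)\,dh=k\,\llg^{-n}\int\alpha(h/\llg)\,\widehat\beta(-h)\,dh.$$
The last integral does not depend on $\Phi$, and it tends to $(2\pi)^n\alpha(0)\beta(0)=(2\pi)^n$.
\end{proof}

\noindent We now apply the identity to the height functions of $\Sg$.

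\begin{theorem}\label{T:smooth}
Let $\Sg$ be the $C^\infty$ boundary of a convex body. For every $L\ge0$, there is $c_L>0$ such that
$$\sup_{\eta\in\rN^d}\ (1+|\eta|)^{-L}\,|\widehat\sg(\xi+\eta)|\ge c_L\,|\xi|^{-n/2},\quad\mbox{for all }|\xi|\ge1.$$
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{T:smooth}]
Let $S(\xi)$ be the supremum, and write $\xi=\llg\theta$ with $|\theta|=1$. For bounded $\llg$, it is enough to take $\eta=-\xi$. By the compactness of the sphere, it remains to consider large $\llg$ and $\theta$ close to a given $\theta_0$. We may assume that $\theta_0=-e_d$.

\medskip

The part of $\Sg$ where $\nu_d<0$ is the graph of a smooth convex function $\Phi_0$ over an open convex set $U\subset\rN^n$. Let $y_0$ be a minimum point of $\Phi_0$ and $V=\{\Phi_0<\Phi_0(y_0)+\tau\}$. If $\tau>0$ is small, then $\nu$ is close to $-e_d$ above $V$, and so $\overline V$ is a compact subset of $U$. By convexity,
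$$\ip{\nabla\Phi_0(y)}{y-y_0}\ge\tau,\quad y\in\partial V.$$
Thus $\nabla\Phi_0$ is homotopic to $y-y_0$ without zeros on $\partial V$, and $k=1$.

\medskip

We use Proposition~\ref{P:degree} for $\Phi(y)=-\ip{(y,\Phi_0(y))}{\theta}$. The measure $B_\Phi\,dx\,dy$, carried to the graph, has the form $\widetilde B_\theta(X,Y)\,d\sg(X)\,d\sg(Y)$. The functions $\widetilde B_\theta$ can be taken in a bounded subset of $C_0^\infty(\rN^d\times\rN^d)$. By Fourier inversion,
$$\widetilde B_\theta(X,Y)=\iint b_\theta(\eta,\eta')\,e^{-i\ip{X}{\eta}+i\ip{Y}{\eta'}}\,d\eta\,d\eta',$$
where $b_\theta$ stays bounded in the Schwartz space. For large $\llg$, \eqref{E:degree} yields
$$\frac12\Big(\frac{2\pi}{\llg}\Big)^n\le\Big|\iint b_\theta(\eta,\eta')\,\widehat\sg(\xi+\eta)\,\overline{\widehat\sg(\xi+\eta')}\,d\eta\,d\eta'\Big|\le C_L\,S(\xi)^2.$$
\end{proof}

\medskip
\noindent{\bf Discussion 1.} Convexity was only used to compute $k$. Whenever $k\neq0$, we may expand $B_\Phi$ in Proposition~\ref{P:degree} in the same way. For every $L$ and all large $\llg$, this gives
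$$\sup_{\|a\|_{C^L}\le1}\Big|\int e^{i\llg\Phi(x)}a(x)\,dx\Big|\ge c_L\,\llg^{-n/2},$$
where the amplitudes $a$ are supported in a fixed compact set. The constant is uniform in $\Phi$, even though the critical points may merge or split.

\section{Hypersurfaces of finite type}\label{S:finite}
Let $\Sg$ be of finite type. Then $\Og$ is strictly convex. For each unit vector $\theta$, there are unique points $p_\pm=p_\pm(\theta)\in\Sg$ with $\nu(p_\pm)=\pm\theta$. Their distance is at least the minimal width of $\Og$. We keep the notation $\xi=\llg\theta$. Functions on $\Sg$ are extended smoothly to $\rN^d$, and $C^K$ norms are taken on a fixed ball containing $\Og$.

\medskip

The following lemma says that only finitely many derivatives of an amplitude matter.

\begin{lemma}\label{L:jets}
There are $K$ and $C$, depending only on $\Sg$, with the following property. If all the derivatives of $a\in C^\infty(\rN^d)$ of order less than $K$ vanish at $p_+$ and $p_-$, then
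$$|\widehat{a\sg}(\xi)|\le C\,\|a\|_{C^K}\,\llg^{-n},\quad\llg\ge1.$$
\end{lemma}

\begin{proof}
Let us write $\Sg$ near one of its points as a graph over the tangent plane. We restrict the graph function to a line through that point and obtain a convex function $h(s)$ with $h(0)=h'(0)=0$. By compactness and the finite type condition, there are $m\ge2$ and $c>0$, independent of the point and the line, such that $\sum_{l=2}^m|h^{(l)}(0)|\ge c$.

All norms on the polynomials of degree at most $m$ are equivalent. Hence, for $0<s\le1$, the Taylor polynomial of $h$ of order $m$ has maximum modulus at least $c's^m$ on $[0,s]$. The remainder is $O(s^{m+1})$, and $h$ is nondecreasing on $[0,s]$. Therefore, $h'(s)\ge h(s)/s\ge c''s^{m-1}$ for small $s>0$. It follows that the tangential gradient of the height function satisfies
\begin{equation}\label{E:grad}
|\nabla_\Sg\ip{X}{\theta}|\ge c\,\dist(X,\{p_+,p_-\})^{m-1},\quad X\in\Sg.
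\end{equation}
Away from $p_\pm$, this inequality holds by compactness, since there are no other critical points.

\medskip

We set $K=4mn$ and $r=\llg^{-1/(4m)}$, and split $a$ by smooth cut-off functions at distance $r$ from $p_\pm$. The part near $p_\pm$ is pointwise at most $C\|a\|_{C^K}r^K=C\|a\|_{C^K}\llg^{-n}$. To the other part, we apply Lemma~\ref{L:ns} in local coordinates, with $\eg=c\,r^m$ and $L=2n$. This is allowed by \eqref{E:grad}. Since $\llg\eg^2=c^2\llg^{1/2}$, we get the same bound.
\end{proof}

\begin{theorem}\label{T:finite}
Let $\Sg$ be of finite type. Let either $u=\psi\sg$ and $\varkappa=\frac{d-1}{2}$, where $\psi\in C^\infty(\Sg)$ has no zeros, or $u=\one_\Og$ and $\varkappa=\frac{d+1}{2}$.
\begin{itemize}
\item[a)] There is $c>0$ such that, for all large $\xi$, the ball $\{|\zeta-\xi|\le1\}$ contains a ball of radius $c$ on which $|\widehat u(\zeta)|\ge c\,|\xi|^{-\varkappa}$.
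\item[b)] Let $s\in\rN$ and $R>0$. If a distribution $f$ is supported in $\{|X|\le R\}$ and $u*f\in H^{s+\varkappa}(\rN^d)$, then $f\in H^s(\rN^d)$ and
$$\|f\|_{H^s}\le C\,\|u*f\|_{H^{s+\varkappa}},$$
where $C$ is independent of $f$.
\end{itemize}
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{T:finite}]
Let $K$ be as in Lemma~\ref{L:jets}. By the jet of a function, we mean the list of its derivatives of order less than $K$ at $p_+$ and $p_-$.

The jets of the exponentials $e^{-i\ip{X}{\eta}}$, $|\eta|\le1$, span the space of all jets. Indeed, a linear functional which annihilates them is a distribution supported in $\{p_+,p_-\}$ whose Fourier transform vanishes on a ball, and so it is zero. A finite spanning family remains one when $p_\pm$ move slightly. By compactness, every jet of norm at most $1$ is thus the jet of a sum
\begin{equation}\label{E:exp}
e(X)=\sum_lc_l\,e^{-i\ip{X}{\eta_l}},\qquad|\eta_l|\le1,\quad\sum_l|c_l|\le C,
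\end{equation}
with $C$ independent of $\theta$.

\medskip

\noindent{\bf Proof of a).} We allow $\psi$ to depend on $\theta$. We only assume that it stays bounded in $C^\infty$ and that $|\psi(p_\pm)|\ge c>0$.

Given $a\in C^\infty(\rN^d)$, we choose a multiple $e$ of a sum \eqref{E:exp} which has the same jet as $a/\psi$. Then $|\widehat{e\psi\sg}(\xi)|\le C\|a\|_{C^K}M_{\psi\sg}(\xi)$, while Lemma~\ref{L:jets} applies to $a-e\psi$. We obtain
\begin{equation}\label{E:all}
|\widehat{a\sg}(\xi)|\le C\,\|a\|_{C^K}\,\big(M_{\psi\sg}(\xi)+\llg^{-n}\big).
\end{equation}
Let us take $a=e^{-i\ip{X}{\eta}}$ with an arbitrary $\eta\in\rN^d$, and use Theorem~\ref{T:smooth} with $L=K$. This gives $c\llg^{-n/2}\le M_{\psi\sg}(\xi)+\llg^{-n}$. Hence \eqref{E:main} holds for large $\llg$.

Next, we take $a=X_j\,\psi\,e^{-i\ip{X}{\eta}}$, $|\eta|\le1$, in \eqref{E:all}. We see that $|\nabla\widehat{\psi\sg}|\le CM_{\psi\sg}(\xi)$ on the unit ball centered at $\xi$. Consequently, this ball contains a ball of a fixed radius on which $|\widehat{\psi\sg}|\ge\frac12M_{\psi\sg}(\xi)$. This proves a) for $u=\psi\sg$.

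For $u=\one_\Og$, we choose $\psi=\ip{\theta}{\nu}$, so that $\psi(p_\pm)=\pm1$. The claim then follows from the divergence theorem:
$$-i\ip{\theta}{\zeta}\,\widehat{\one_\Og}(\zeta)=\widehat{\psi\sg}(\zeta).$$

\medskip

\noindent{\bf Proof of b).} By a), the set $E=\{\zeta:\ |\widehat u(\zeta)|\ge c\,(1+|\zeta|)^{-\varkappa}\}$ is thick in the sense of Theorem~\ref{T:LS}, if $c$ is small.

Let $\omega\in C_0^\infty(\rN^d)$ be nonzero with $\widehat\omega\ge0$, and define $J$ by $\widehat J=\widehat\omega*(1+|\cdot|)^s$. The distribution $J$ has compact support. By Peetre's inequality, $\widehat J(\zeta)$ is comparable to $(1+|\zeta|)^s$. For $f\in C_0^\infty(\{|X|<R+1\})$, Theorem~\ref{T:LS} applied to $J*f$ gives
$$\|f\|_{H^s}^2\le C\int_E(1+|\zeta|)^{2s}|\widehat f(\zeta)|^2\,d\zeta\le C\,\|u*f\|^2_{H^{s+\varkappa}}.$$
For a general $f$, we apply this to its mollifications and use Fatou's lemma.
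\end{proof}

\medskip
\noindent{\bf Discussion 2.} We record two comments on Theorem~\ref{T:finite}.
\begin{itemize}
\item[a)] The exponent $\varkappa$ is optimal for every $\Sg$. By Sard's theorem, there is an open cone of directions for which the curvature is positive at both $p_+$ and $p_-$. In a smaller cone, stationary phase gives $\widehat u(\xi)=O(|\xi|^{-\varkappa})$. To see that b) is also sharp, one tests it on $f=\omega(X)\,e^{i\ip{X}{\xi}}$, with $\xi$ going to infinity along a ray inside this cone.
\item[b)] The singularities of a compactly supported $f$ cannot all cancel in $u*f$. Moreover, by Theorem~\ref{T:Eh}, the equation $u*f=g$ has a solution $f\in C^\infty(\rN^d)$ for every $g\in C^\infty(\rN^d)$.
\end{itemize}

\section{Failure of the lower bound by caps}\label{S:cap}
For an even integer $N\ge2$ and $|\kappa|\le\frac12$, let us define on $\rN^2$
\begin{equation}\label{E:phi}
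\vp(x,y)=(1-\kappa)\big(x+(1+\kappa)y^2\big)^N+(1+\kappa)\big(x-(1-\kappa)y^2\big)^N.
\end{equation}
This polynomial is positive outside the origin, and
\begin{equation}\label{E:hom}
\vp(s^{1/N}x,s^{1/(2N)}y)=s\,\vp(x,y),\quad s>0.
\end{equation}
It is also convex. Indeed, $\vp(x,y)=W(x,y^2)$, where $W$ is a positive combination of even powers of linear forms, and hence is convex. The coefficients in \eqref{E:phi} are chosen so that $\partial_2W(x,0)=0$. Thus $W$ is nondecreasing in its second variable on $[0,\infty)$, and the convexity of $\vp$ follows from that of $y^2$.

\begin{lemma}\label{L:zero}
There are $N$, $\kappa$, and $\omega>0$ such that
$$E_N(\omega,\kappa):=\iint_{\rN^2}e^{-\vp(x,y)}\exp\big(-ie^{i\pi/(2N)}\,\omega x\big)\,dx\,dy=0.$$
\end{lemma}

\begin{proof}
As $N\to\infty$, the function $e^{-\vp}$ tends almost everywhere to the indicator function of the lens $\{|x+\kappa y^2|\le1-y^2\}$. This remains true if $\kappa$ varies with $N$ and converges. Moreover, $e^{-\vp}\le Ce^{-c(x^2+y^4)}$ uniformly in $N$ and $\kappa$. Therefore, $E_N$ converges uniformly on compact sets to
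\begin{eqnarray*}
E_\infty(\omega,\kappa)&=&\frac2\omega\int_{-1}^1e^{i\kappa\omega y^2}\sin\big(\omega(1-y^2)\big)\,dy\\
&=&\frac{e^{i\omega}}{i\omega}\int_{-1}^1e^{-i(1-\kappa)\omega y^2}\,dy-\frac{e^{-i\omega}}{i\omega}\int_{-1}^1e^{i(1+\kappa)\omega y^2}\,dy.
\end{eqnarray*}
We put $\tau=\omega-\frac\pi4$ and $A_\pm=(1\mp\kappa)^{-1/2}$. The asymptotics of the Fresnel integrals give
$$i\,\pi^{-1/2}\omega^{3/2}E_\infty(\omega,\kappa)=(A_+-A_-)\cos\tau+i\,(A_++A_-)\sin\tau+O(\omega^{-1/2}).$$

Let us fix a large integer $l$ and consider the rectangle $|\tau-2\pi l|\le\frac\pi4$, $|\kappa|\le\frac12$. The real part of this expression is positive on the side $\kappa=\frac12$ and negative on the side $\kappa=-\frac12$. Its imaginary part has strict and opposite signs on the other two sides. The same holds with $E_N$ in place of $E_\infty$ when $N$ is large. By the Poincar\'e--Miranda theorem, $E_N$ has a zero in the rectangle.
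\end{proof}

We fix $N$, $\kappa$, and $\omega$ as in Lemma~\ref{L:zero}. Let $d\ge3$ and write $X=(x,y,z,t)$, where $z\in\rN^{d-3}$.\footnote{For $d=3$, the variable $z$ is absent.} We define
\begin{equation}\label{E:body}
\Og=\big\{X:\ \vp(x,y)+|z|^2+|X|^{2N+2}-t\le0\big\}.
\end{equation}
The defining polynomial is convex, tends to infinity with $|X|$, and takes negative values. Its Hessian is positive definite for $X\neq0$. Hence $\Sg$ is a smooth algebraic convex hypersurface, with positive Gaussian curvature outside the origin. It is of finite type, since a line with infinite order of contact would be contained in it.

\begin{theorem}\label{T:cap}
Let $d\ge3$, let $\Og$ be given by \eqref{E:body}, and let $\xi_\llg=(\omega\llg^{1/N},0,\dots,0,-\llg)$. Then, for every $\psi\in C^\infty(\Sg)$ and all large $\llg$,
$$M_{\psi\sg}(\xi_\llg)\le C_\psi\,\llg^{-\frac1{4N}}\,\sg(\mC(\xi_\llg)).$$
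\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{T:cap}]
We use the notation $v=(x,y,z)$, $\vp_0(v)=\vp(x,y)+|z|^2$, and
$$\delta_sv=(s^{1/N}x,\,s^{1/(2N)}y,\,s^{1/2}z),\qquad q=\frac3{2N}+\frac{d-3}2.$$
Thus $\det\delta_s=s^q$ and $\vp_0\circ\delta_s=s\,\vp_0$. In particular, $\nabla\vp_0\ne0$ outside the origin.

The lower part of $\Sg$ is the graph $t=f(v)$ of a convex function. By \eqref{E:body}, $f-\vp_0$ is analytic near the origin and vanishes there to order $2N+2$. Each monomial in its Taylor series is therefore homogeneous of degree at least $1+1/N$ with respect to $\delta_s$. Hence, in $C^\infty$ on compact sets,
\begin{equation}\label{E:scale}
r^{-1}f\circ\delta_r=\vp_0+O(r^{1/N}),\quad r\to0.
\end{equation}
At the point $X=(\delta_{1/\llg}v,f(\delta_{1/\llg}v))$, the phase $-\ip{X}{\xi_\llg}$ equals
$$\Phi_\llg(v)=\llg f(\delta_{1/\llg}v)-\omega x.$$
By \eqref{E:scale}, the convex functions $\Phi_\llg$ converge locally uniformly to $\Phi_\infty=\vp_0-\omega x$, which tends to infinity with $|v|$. For large $\llg$, the set $\{\Phi_\llg\le\min\Phi_\llg+1\}$ thus contains a fixed ball. We conclude that
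\begin{equation}\label{E:caplow}
\sg(\mC(\xi_\llg))\ge c\,\llg^{-q}.
\end{equation}

\medskip

We now estimate $\widehat{a\sg}(\xi_\llg)$ for $a=\psi\,e^{-i\ip{X}{\eta}}$, $|\eta|\le1$. The direction of $\xi_\llg$ tends to $-e_d$. Outside a small fixed neighborhood of the origin, the height function has one critical point, which is uniformly nondegenerate. That part of $\Sg$ contributes $O(\llg^{-n/2})$, and $\frac n2=q+1-\frac3{2N}\ge q+\frac1{4N}$. The remaining part has the form
\begin{equation}\label{E:near}
\llg^{-q}\int e^{i\Phi_\llg(v)}\,b(\delta_{1/\llg}v)\,dv,
\end{equation}
where $b$ has small support and is bounded in $C_0^\infty$ uniformly in $\eta$. By \eqref{E:scale},
$$s^{-1}\Phi_\llg\circ\delta_s=\vp_0+O\big((s/\llg)^{1/N}\big)+O\big(s^{1/N-1}\big)$$
on a fixed annulus. Only the scales at which $s/\llg$ is small meet the support of the amplitude. Hence the pairs $(\Phi_\llg,b\circ\delta_{1/\llg})$ form an admissible family in the sense of Appendix~\ref{A:osc}. So do the pairs $(\Phi_\infty,e^{-\eg\vp_0})$, $0\le\eg\le1$.

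The support of the cut-off function $\chi_s$ from Appendix~\ref{A:osc} has volume $O(s^q)$. On this support,
$$\Phi_\llg-\Phi_\infty=O\big(s\,(s/\llg)^{1/N}\big),\qquad b\circ\delta_{1/\llg}-b(0)=O\big((s/\llg)^{1/(2N)}\big).$$
By Lemma~\ref{L:tail}, the integral in \eqref{E:near} is equal, for every $L$, to
$$b(0)\,I(\Phi_\infty,1)+O(s^{-L})+O\big(s^{q+2}\llg^{-1/(2N)}\big).$$
We take $s^{q+2}$ comparable to $\llg^{1/(4N)}$ and $L$ large. Both errors are then $O(\llg^{-1/(4N)})$.

\medskip

In view of \eqref{E:caplow}, it remains to show that $I(\Phi_\infty,1)=0$. By Lemma~\ref{L:tail}, it is the limit of $I(\Phi_\infty,e^{-\eg\vp_0})$ as $\eg\to0^+$. For $\operatorname{Re}\zeta>0$, we have
$$\int e^{-\zeta\vp_0(v)-i\omega x}\,dv=\pi^{\frac{d-3}2}\,\zeta^{-q}\iint e^{-\vp(x,y)}\exp\big(-i\zeta^{-1/N}\omega x\big)\,dx\,dy.$$
Indeed, this follows from \eqref{E:hom} for $\zeta>0$, and both sides are holomorphic. We set $\zeta=\eg-i$ and let $\eg\to0^+$. The right hand side tends to a multiple of $E_N(\omega,\kappa)=0$.
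\end{proof}

\medskip
\noindent{\bf Discussion 3.} In this example, exactly two principal curvatures vanish at the origin, and none vanishes elsewhere. The curvature condition of Fan and Liu \cite{FL} therefore cannot be relaxed to allow two vanishing curvatures, even at a single point. The function $\psi$ in Theorem~\ref{T:cap} is arbitrary. In particular, it may be nonnegative, equal to $1$ near the origin, and of small support. The cancellation takes place inside one cap.

\section{Hypersurfaces of infinite type}\label{S:infinite}
We now show that Theorem~\ref{T:finite} needs the finite type condition. Throughout this section, $d\geq 3$, that is, $n\ge2$. The first step is to construct a convex phase with many vanishing moments. Given an integer $m\ge2$, we use the notation $I(\cdot,\cdot)$ of Appendix~\ref{A:osc} with $\delta_sv=s^{1/m}v$.

\begin{lemma}\label{L:moments}
Let $m\ge2$ and $K\ge0$. There is a smooth, convex, and radial function $P$ on $\rN^n$, vanishing near the origin, such that
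\begin{itemize}
\item[i)] as $s\to\infty$, $s^{-1}P\circ\delta_s$ converges in $C^\infty(\rN^n\setminus0)$ to a positive multiple of $|v|^m$;
\item[ii)] $I(P,v^\alpha P^l)=0$ for all $|\alpha|\le K$ and $0\le l\le K$.
\end{itemize}
\end{lemma}

\begin{proof}
We regard radial functions as functions of $\varrho=|v|$. Let $P_*$ be smooth and convex, with $P_*=0$ for $\varrho\le1$ and $P_*=\varrho-2$ for $\varrho\ge3$. Let $Q(w)=0$ for $w\le1$, and
$$Q(w)=(w-1)^m\,e^{-1/(w-1)},\quad w>1.$$
A direct computation shows that $Q''>0$ for $w>1$. We set $H(w)=w+Q(w)$. For a large parameter $R$, we define
$$P_0(\varrho)=P_*(\varrho)+R\,Q(\varrho/R),\quad\mbox{so that }P_0(Rw)=RH(w)-2\ \mbox{ for }w\ge3/R.$$

The function $H$ is not algebraic. Hence the functions $w^{n-1+k}H^l$, $0\le k,l\le K$, are linearly independent on $(2,3)$. We can thus choose a complex subspace $\mB\subset C_0^\infty(2,3)$ on which the functionals
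$$T_{k,l}(\beta)=\int\beta(w)\,w^{n-1+k}H(w)^l\,dw,\quad0\le k,l\le K,$$
form a system of linear coordinates. For $\beta\in\mB$, let
$$P(\varrho)=P_0(\varrho)+R^{-1}\operatorname{Re}\big(e^{-iP_0(\varrho)}\beta(\varrho/R)\big).$$
On $[2R,3R]$, we have $P_0'=O(1)$, while $P_0''$ is comparable to $1/R$. The second derivative of the added term is $O(\|\beta\|/R)$. Therefore, $P$ is convex for all $\beta$ in a closed ball $\mB_0\subset\mB$, centered at zero and independent of $R$. Property i) is clear.

By polar coordinates, ii) follows if all the numbers
$$J_{k,l}(\beta)=\lim_{s\to\infty}\int_0^\infty e^{iP}\varrho^{\,n-1+k}P^l\,\chi_s\,d\varrho,\quad0\le k,l\le K,$$
vanish.

\medskip

We first check that $J_{k,l}(0)=O(1)$ as $R\to\infty$. We split the integral by smooth cut-off functions, with transitions in $[3,4]$ and in $[R/2,R]$. The first piece does not depend on $R$. In the second piece, the phase is linear and the amplitude is a polynomial times the cut-off function. It is $O(1)$ by repeated integration by parts. In the third piece, we substitute $\varrho=Rw$. The phase is $RH(w)-2$, where $H'\ge1$ is an elliptic symbol of order $m-1$. Each integration by parts gains a factor $R^{-1}$ and lowers the order of the amplitude. So this piece is also $O(1)$.

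\medskip

Next, for $\varrho=Rw$ with $2\le w\le3$, Taylor's formula gives
$$e^{iP}P^l-e^{iP_0}P_0^l=\frac i2\,R^{l-1}H^l\,\big(\beta+e^{2iP_0}\overline\beta\big)+O(R^{l-2}).$$
The term with $e^{2iP_0}$ gains a factor $R^{-1}$ after an integration by parts in $w$. Since $n-1\ge1$, we arrive at
$$-2i\,R^{-(n-1+k+l)}J_{k,l}(\beta)=T_{k,l}(\beta)+O(R^{-1}),$$
uniformly on $\mB_0$. The left hand side is continuous in $\beta$. When $R$ is large, Brouwer's fixed point theorem yields $\beta\in\mB_0$ for which all $J_{k,l}(\beta)$ vanish.
\end{proof}

\begin{theorem}\label{T:infinite}
Let $d\ge3$. There are a convex body $\Og\subset\rN^d$ with $C^\infty$ boundary, a positive function $\psi\in C^\infty(\Sg)$, and a sequence $\llg_j\to\infty$ with the following property. For both $u=\psi\sg$ and $u=\one_\Og$, and for all $j\ge2$,
\begin{equation}\label{E:small}
|\widehat u(\llg_je_d+\eta)|\le\llg_j^{-j},\quad\mbox{whenever }|\eta|\le j\log\llg_j.
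\end{equation}
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{T:infinite}]
We write $X=(x,t)\in\rN^n\times\rN$. Let $\phi$ be a smooth, convex, and radial function with $\phi(0)=0$ and $\phi>1$ for $|x|\ge2$. We associate with it
$$F=\phi(x)+t^2-1,\qquad\Og_\phi=\{F\le0\},\qquad\mu_\phi=|\nabla F|^{-1}\sg.$$
The body $\Og_\phi$ is convex and has smooth boundary. By the divergence theorem,
\begin{equation}\label{E:div}
-i\,\xi_d\,\widehat{\one_{\Og_\phi}}(\xi)=2\,\widehat{t\mu_\phi}(\xi).
\end{equation}

\medskip

\noindent{\bf One step.} Let us assume that $\phi=0$ for $|x|\le2\rho$, where $\rho>0$. Given $j\ge2$, we take $P$ from Lemma~\ref{L:moments}, with $m=j$ and $K=8m(j+2)$. We set
$$r=\llg^{-1/(m+1)},\qquad\phi_\llg(x)=\phi(x)+2\llg^{-1}P(x/r).$$
By Lemma~\ref{L:moments}~i), the added term is $O(r)$ in $C^m(\{|x|\le2\})$ as $\llg\to\infty$. On $\{\rho\le|x|\le2\}$, it is $O(r)$ in $C^\infty$, and its radial derivative is at least $cr$. We claim that
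\begin{equation}\label{E:step}
\int e^{-i\llg t}\,a\,d\mu_{\phi_\llg}=O(\llg^{-j-2}),
\end{equation}
uniformly for $a$ in a bounded subset of $C^\infty(\rN^d)$.

\medskip

We split $a$ into two parts, supported in $|x|>\rho$ and in $|x|<2\rho$. On the support of the first part, the hypersurfaces are uniformly smooth, and the tangential gradient of $t$ is at least $cr$. Since $\llg r^2\ge\llg^{1/3}$, this part is $O(\llg^{-L})$ for all $L$, by Lemma~\ref{L:ns}.

\medskip

For the second part, we substitute $x=rv$. The two sheets of the hypersurface are $t=\pm(1-2P(v)/\llg)^{1/2}$, and $d\mu_{\phi_\llg}=r^n\,dv/(2|t|)$. Moreover,
$$e^{-i\llg t}=e^{\mp i\llg}\,e^{\pm i\Psi},\qquad\Psi=\llg(1-|t|)=P+\frac{P^2}\llg\,h\Big(\frac P\llg\Big),$$
where $h$ is analytic near zero. We have $P/\llg=O(r)$ for bounded $x$. By Lemma~\ref{L:moments}~i), the phases $\pm\Psi$ and the corresponding amplitudes form an admissible family. Lemma~\ref{L:tail} allows us to insert the factor $\chi_s$, with $s$ comparable to $\llg^{1/4}$. The error is $O(\llg^{-L})$ for all $L$.

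On the support of $\chi_s$, the three quantities
$$rv,\qquad P/\llg,\qquad P^2/\llg$$
are all $O(\llg^{-1/(4m)})$. The factor $e^{\pm i(\Psi-P)}a(rv,t)/(2|t|)$ is a smooth function of them. We replace it by its Taylor polynomial of order $K/2$. The resulting error is $O(\llg^{-K/(8m)})=O(\llg^{-j-2})$, since the region of integration is bounded in $x$.

What remains is a linear combination, with bounded coefficients, of the integrals
$$\int e^{\pm iP}\,v^\alpha P^l\,\chi_s\,dv,\quad|\alpha|\le K,\ l\le K.$$
By Lemma~\ref{L:moments}~ii), its complex conjugate, and Lemma~\ref{L:tail}, these are $O(\llg^{-L})$ for all $L$. This proves \eqref{E:step}.

\medskip

The functions $\llg^{-1}e^{-i\ip{X}{\eta}}$, with $|\eta|\le j\log\llg$, form a bounded subset of $C^\infty(\rN^d)$. So do their products with $t$. By \eqref{E:div} and \eqref{E:step}, the Fourier transforms of $\mu_{\phi_\llg}$ and $\one_{\Og_{\phi_\llg}}$ are $O(\llg^{-j-1})$ on the ball of radius $j\log\llg$ centered at $\llg e_d$.

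\medskip

\noindent{\bf Iteration.} The function $\phi_\llg$ again vanishes near the origin. We can therefore perform the step successively for $j=2,3,\dots$. At step $j$, we choose $\llg=\llg_j\ge j$ so large that
\begin{itemize}
\item[1)] the two Fourier transforms are at most $\frac12\llg_j^{-j}$ on the $j$-th ball in \eqref{E:small};
\item[2)] the added term has norm at most $2^{-j}$ in $C^j(\{|x|\le2\})$;
\item[3)] for $2\le k<j$, the two Fourier transforms change by at most $2^{-j}\llg_k^{-k}$ on the $k$-th ball.
\end{itemize}
The last condition can be met because, on compact sets of frequencies, both transforms depend continuously on $\phi\in C^1(\{|x|\le2\})$. By 2), the functions converge in $C^\infty(\{|x|\le2\})$ to a convex function $\phi_\infty$. By 1) and 3), the body $\Og_{\phi_\infty}$ and the measure $\mu_{\phi_\infty}$ satisfy \eqref{E:small}.
\end{proof}

\medskip
\noindent{\bf Discussion 4.} By \eqref{E:small}, $\widehat u$ is not slowly decreasing. According to Theorem~\ref{T:Eh}, there is a compactly supported distribution $f\notin C^\infty$ such that $u*f\in C^\infty$. Both parts of Theorem~\ref{T:finite} thus fail for this body, whatever the value of $\varkappa$. This is consistent with Theorem~\ref{T:smooth}, in which the supremum may be attained at a distance much larger than $\log|\xi|$ from $\xi$.

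\section{Concluding remarks}\label{S:Re}
The results above leave the following questions open.
\begin{itemize}
\item[1)] Theorem~\ref{T:cap} gives one family of flat points at which \eqref{E:BNW} cannot be reversed. We do not have a geometric description of all of them. Our model \eqref{E:phi} has different orders of contact in the two variables. We do not know whether a homogeneous convex polynomial in two variables can play the same role.
\item[2)] At such a flat point, the size of $M_\sg(\xi)$ lies between $|\xi|^{-n/2}$ and the area of the caps. We have not tried to optimize the power in Theorem~\ref{T:cap}.
\item[3)] For a non-convex hypersurface, the relevant degree may vanish. This happens for a torus of revolution in the direction of its axis. Proposition~\ref{P:degree} gives no information in that case.
\end{itemize}

\appendix
\section{Appendix}
Appendix~\ref{A:osc} contains two forms of the principle of non-stationary phase. Appendix~\ref{A:conv} states two classical theorems on Fourier transforms of compactly supported distributions.

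\subsection{Oscillatory integrals without stationary points}\label{A:osc}
The first lemma is a special case of \cite[Theorem 7.7.1]{Ho1}.

\begin{lemma}\label{L:ns}
Let $\Phi$ be real and stay in a bounded subset of $C^{L+1}$ near a fixed compact set which contains $\supp a$. Assume that $0<\eg\le1$, that $|\nabla\Phi|\ge\eg$ on $\supp a$, and that $|\partial^\alpha a|\le A\,\eg^{-|\alpha|}$ for $|\alpha|\le L$. Then
$$\Big|\int e^{i\llg\Phi}\,a\,dx\Big|\le C_L\,A\,(\llg\eg^2)^{-L},\quad\llg>0.$$
\end{lemma}

Let $\delta_sv=(s^{w_1}v_1,\dots,s^{w_n}v_n)$, where all $w_j>0$. We fix a radial function $\chi\in C_0^\infty(\rN^n)$ which equals $1$ near the origin, and put
$$\chi_s=\chi\circ\delta_{1/s},\quad s\in\{1,2,4,\dots\}.$$
Let $\mathcal A\subset\rN^n\setminus0$ be a compact annulus whose interior contains $\supp(\chi_2-\chi_1)$.

We call a family of pairs $(\Phi,b)$, with $\Phi$ real, {\bf admissible} if there are $s_0$, $k$, and $c>0$ with the following property. For all $s\ge s_0$ such that $b\circ\delta_s$ is not identically zero on $\mathcal A$, the functions $s^{-1}\Phi\circ\delta_s$ and $s^{-k}\,b\circ\delta_s$ stay in a bounded subset of $C^\infty(\mathcal A)$, and $|\nabla(s^{-1}\Phi\circ\delta_s)|\ge c$ on $\mathcal A$.

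\begin{lemma}\label{L:tail}
For an admissible family, the limit
$$I(\Phi,b)=\lim_{s\to\infty}\int e^{i\Phi}\,b\,\chi_s\,dv$$
exists. For $s\ge s_0$ and every $L$, the integral differs from its limit by $O(s^{-L})$, uniformly in the family. If $b$ is integrable, then $I(\Phi,b)=\int e^{i\Phi}b\,dv$.
\end{lemma}

\begin{proof}
The difference between the integrals for $2s$ and for $s$ is
$$s^{w_1+\dots+w_n}\int e^{i\,\Phi(\delta_sv)}\,b(\delta_sv)\,(\chi_2-\chi_1)(v)\,dv.$$
By Lemma~\ref{L:ns}, with $\llg=s$ and a fixed $\eg$, it is $O(s^{-L})$ for every $L$. We sum these differences over the powers of two. The last statement follows from dominated convergence.
\end{proof}

\subsection{Fourier transforms of compactly supported distributions}\label{A:conv}
The following theorem of Logvinenko and Sereda (see, e.g., \cite{Kov}) is used in the proof of Theorem~\ref{T:finite}~b).

\begin{theorem}\label{T:LS}
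Let $E\subset\rN^d$ be measurable and {\bf thick}: there are $\ell,\gamma>0$ such that $E$ has measure at least $\gamma$ in every ball of radius $\ell$. Then, for every $R>0$, there is $C$ such that
$$\|\widehat g\|_{L^2(\rN^d)}\le C\,\|\widehat g\|_{L^2(E)}$$
for all $g\in L^2(\rN^d)$ supported in $\{|X|\le R\}$.
\end{theorem}

The next theorem is due to Ehrenpreis \cite{Eh} (see also \cite[Sections 16.3 and 16.5]{Ho2}). We only use it in Discussions~2 and 4.

\begin{theorem}\label{T:Eh}
For a compactly supported distribution $u$ on $\rN^d$, the following are equivalent.
\begin{itemize}
\item[i)] $\widehat u$ is {\bf slowly decreasing}: there is $A>0$ such that, for every $\xi\in\rN^d$,
$$\sup\big\{|\widehat u(\xi+\eta)|:\ \eta\in\rN^d,\ |\eta|\le A\log(2+|\xi|)\big\}\ge(A+|\xi|)^{-A}.$$
\item[ii)] Convolution with $u$ maps $C^\infty(\rN^d)$ onto itself.
\item[iii)] Every compactly supported distribution $f$ with $u*f\in C^\infty$ is smooth.
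\end{itemize}
\end{theorem}

\end{document}
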